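\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\div}{\mathop{\rm div}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{A short construction of genus one $H$-surfaces with two ends in $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro-Infantes and Santiago showed that $\h^2\times\R$ contains properly immersed surfaces of genus one with two ends and any constant mean curvature $0<H\leq\frac12$. For $H<\frac12$, the ends approach vertical $H$-cylinders from the convex side. We give a short proof of this theorem. Both periods of the conjugate construction are controlled by explicit inequalities, so no degeneration of the surfaces has to be studied, and the critical and subcritical surfaces are obtained at once.
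\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Schoen~\cite{Sc}, a complete connected minimal surface of $\R^3$ with finite total curvature and two embedded ends is a catenoid. Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST} characterized the horizontal catenoids of $\h^2\times\R$ in a similar way, the ends being now asymptotic to vertical planes. Such rigidity can fail for surfaces of constant mean curvature $H>0$, or $H$-surfaces. Rossman and Sato~\cite{RS} found two-ended examples of genus one with $H=1$ in $\h^3$, and Castro-Infantes and Santiago~\cite[Theorem~1.1]{CS} found such examples in $\h^2\times\R$ for all $0<H\leq\frac12$.

We give a simpler proof of the latter result, in the following form. Recall that a vertical $H$-cylinder is a product $c\times\R$, where $c\subset\h^2$ is a complete curve of constant curvature $2H$. Its convex side is the one to which the curvature vector of $c$ points.

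\begin{theorem}\label{th:main}
For every $0<H\leq\frac12$ there is a family $\{S_a: 0<a<2^{-11}H^6\}$ of pairwise non-congruent, properly immersed $H$-surfaces in $\h^2\times\R$ with genus one and two ends. If $H<\frac12$, each end is asymptotic to a vertical $H$-cylinder from the convex side. More precisely, it is a normal graph over the complement of a compact subset of the cylinder, it lies strictly on the convex side, and the graph function tends to zero at infinity together with its gradient.
\end{theorem}

We keep the geometric setting of~\cite{CS}, which descends from constructions of Mazet~\cite{Maz}, Plehnert~\cite{Ple}, and Castro-Infantes and Manzano~\cite{CM}. One eighth of the surface is conjugate to a minimal graph over a triangle with a vertex at infinity, and two periods must vanish. In~\cite{CS} the first period is solved for one of the parameters, the limits of the solution are computed, and the sign of the second period is read from degenerations to the catenodoids of~\cite{CMR}. This requires knowing which catenodoids are embedded, and a separate discussion for $H=\frac12$.

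All these steps are replaced here by the inequalities
\[
-ta<\PP_1\leq -ta+\frac{2a^2}{(b-a)^2},\qquad |\PP_2-\cos(\varphi+2Hb)|\leq b^2,
\]
where the upper bound for $\PP_1$ assumes $b>a$. The numbers $a$ and $t$ are the width and the slant of the triangle, $\varphi\approx\frac\pi2-t$ is one of its angles, and $b$ is the jump of the boundary values at that vertex. The bounds for $\PP_1$ hold because the conjugate function is $1$-Lipschitz and the graph lies above a tilted plane. The bound for $\PP_2$ is a property of short curves in $\h^2$. The Poincar\'e--Miranda theorem then closes both periods at once. Properness and the shape of the ends follow from an explicit upper barrier and from the gradient flow of the height.

No result of~\cite{CS} and no previously constructed family of $H$-surfaces is used. The general facts we quote are (F1)--(F4) below, a theorem of Fujimoto and the Poincar\'e--Miranda theorem, besides standard elliptic theory. Several of our devices are borrowed. The conjugate function comes from Jenkins and Serrin~\cite{JS}, and our uniqueness argument is a variant of that of Collin and Krust~\cite{CK}. Helicoids served as barriers over strips in~\cite{CMR}. The Poincar\'e--Miranda theorem was applied to a period problem by Mazet and Traizet~\cite{MaT}. The further results of~\cite{CS}, on surfaces with more ends and on (Alexandrov) embeddedness, are not considered here.

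Section~\ref{sec:prelim} sets up minimal graphs, the two barriers and the conjugation. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

Fix $0<H\leq\frac12$ and put $m=\sqrt{1-4H^2}\in[0,1)$ and $\rho(x)=\int_0^xe^{-ms}\,ds$. Let $\M$ be $\R^2$ with the metric $dx^2+e^{-2mx}dy^2$, which has curvature $4H^2-1$. The lines $y=\mathrm{const}$ are geodesics, and $e_1=\partial_x$, $e_2=e^{mx}\partial_y$ is a positive orthonormal frame. Let $\E$ be $\R^3$ with the metric
\[
dx^2+e^{-2mx}dy^2+(dz-2H\rho(x)\,dy)^2,
\]
oriented by the orthonormal frame $E_1=\partial_x$, $E_2=e^{mx}(\partial_y+2H\rho\,\partial_z)$, $\xi=\partial_z$. Since $[E_1,E_2]=mE_2+2H\xi$, the projection $\pi:\E\to\M$ is a Killing submersion of bundle curvature $H$. Thus $\E$ is the homogeneous space $\E(4H^2-1,H)$, and
\begin{equation}\label{eq:connection}
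\overline\nabla_\xi E_1=-HE_2,\qquad \overline\nabla_\xi E_2=HE_1.
\end{equation}
On any oriented surface, $J$ denotes the positive rotation by $\frac\pi2$.

\subsection{Minimal graphs and their conjugate functions}

For a function $u$ on a domain of $\M$, write
\[
p=u_x,\qquad q=e^{mx}(u_y-2H\rho),\qquad W=\sqrt{1+p^2+q^2},\qquad X_u=\frac{p\,e_1+q\,e_2}{W}.
\]
The graph $z=u$ is minimal if and only if $\div X_u=0$. We orient it by the upward normal $N$, so its angle function is $\nu=\langle N,\xi\rangle=1/W$. By the strict convexity of $W$ as a function of $(p,q)$,
\begin{equation}\label{eq:monotone}
\langle\nabla u-\nabla v,X_u-X_v\rangle\geq0,\quad\text{with equality only where }\nabla u=\nabla v.
\end{equation}

This gives the usual \emph{comparison principle} on a bounded geodesic polygon: if $\div X_u\geq0\geq\div X_v$, and $\limsup(u-v)\leq0$ at every boundary point other than the vertices, then $u\leq v$. Indeed, take $f=\min\{(u-v-\delta)^+,1\}$ with $\delta>0$, and integrate $\div(f(X_u-X_v))$ outside small disks about the vertices. The boundary term tends to zero with the radii, so $f=0$ by~\eqref{eq:monotone}.

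We will use three standard facts. For (F1) and (F2) see~\cite{MY}, \cite{MT} and~\cite[Section~3]{CMT}. Fact (F3) follows from the interior gradient estimate of~\cite{RST}. See also~\cite[Sections~3 and~4]{DMN}.

\begin{enumerate}[label=(F\arabic*)]
\item Let $\Omega\subset\M$ be a bounded convex geodesic polygon, with a smooth function prescribed on each closed side. The graphs of these functions, joined by vertical segments over the vertices, bound a compact embedded minimal disk whose interior is a graph over $\Omega$.
\item This disk extends as a smooth minimal immersion across any edge that is a horizontal or vertical geodesic, by the half-turn about that edge. Where a horizontal and a vertical geodesic edge meet, four copies fit together smoothly. In the interior of a horizontal geodesic edge, $\nu>0$ by the boundary maximum principle.
\item A locally uniformly bounded sequence of solutions of $\div X_u=0$ has a subsequence that converges smoothly on compact subsets.
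\end{enumerate}

If $\div X_u=0$ on a convex domain, the \emph{conjugate function} $w$ is defined up to a constant by $\nabla w=JX_u$. In particular, $w_x=-q/W$. Since $|\nabla w|<1$, it extends to a $1$-Lipschitz function on the closure of the domain.

\subsection{The tilted planes and the helicoidal barrier}

\begin{lemma}\label{lem:barriers}
Every affine function of $y$ satisfies $\div X_u=0$. For $a>0$ and $0\leq\ell\leq1$, the function
\[
u^+=(x-\ell)\cot(y/a)-y+1
\]
satisfies $\div X_{u^+}\leq0$ on $\{x\geq0,\ 0<y\leq a\}$.
\end{lemma}

\begin{proof}
Since $\div(f_1e_1+f_2e_2)=(f_1)_x-mf_1+e^{mx}(f_2)_y$, we have
\[
W^3\div X_u=(1+q^2)p_x-pq\,(q_x+e^{mx}p_y)+e^{mx}(1+p^2)q_y-mpW^2.
\]
For an affine function of $y$, both $p$ and $q_y$ vanish. For $u^+$, put $g=\cot(y/a)$ and $\mu=1+2H\rho\geq1$. Then $g>0>g'$ and $(1+g^2)g''=2g(g')^2$. Moreover,
\[
p=g,\qquad q=e^{mx}\bigl((x-\ell)g'-\mu\bigr),\qquad q_x=mq+e^{mx}g'-2H.
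\]
Substituting,
\[
W^3\div X_{u^+}=-mg(q^2+W^2)+2ge^{mx}\Bigl[\bigl(H(x-\ell)+e^{mx}\mu\bigr)g'-H\mu\Bigr].
\]
This is negative because $H(x-\ell)+e^{mx}\mu\geq1-H\ell>0$.
\end{proof}

\subsection{Conjugation}

We need Daniel's correspondence~\cite{Dan} and its effect on boundary geodesics, see~\cite{MT} and~\cite[Lemmas~3.6 and~3.7]{CMT}. The vertical unit field of $\h^2\times\R$ is also denoted by $\xi$.

\begin{enumerate}[label=(F\arabic*),start=4]
\item Let $\Sigma\to\E$ be a simply connected oriented minimal immersion with shape operator $\widetilde A$, and let $\widetilde T$ be the tangent part of $\xi$. There is an isometric $H$-immersion $\phi:\Sigma\to\h^2\times\R$, unique up to congruence, with the same angle function and with corresponding data $A=J\widetilde A+H\,\mathrm{id}$ and $T=J\widetilde T$. It sends horizontal (resp.\ vertical) geodesics to curves in vertical planes (resp.\ horizontal slices), which $\phi$ meets orthogonally. Extension by a half-turn corresponds to extension by mirror symmetry.
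\end{enumerate}

The field $T$ is the gradient of the height of $\phi$. As $\xi$ is parallel in $\h^2\times\R$,
\begin{equation}\label{eq:structure}
|T|^2=1-\nu^2,\qquad \nabla T=\nu A,\qquad \nabla\nu=-AT.
\end{equation}
If $\Sigma$ is the graph of $u$, then $\widetilde T$ is dual to the form $p\,dx+q\,e^{-mx}dy$. On this form, the Hodge star of $\Sigma$ is $1/W$ times that of $\M$. Hence \emph{the height of $\phi$ is the conjugate function $w$}, and we write $\phi=(F,w)$.

Consider a vertical edge of $\Sigma$, parameterized with velocity $\partial_s=\xi$, and write
\[
J\partial_s=\cos\alpha\,E_1+\sin\alpha\,E_2.
\]
By~\eqref{eq:connection}, $\overline\nabla_\xi(J\partial_s)=(\alpha'-H)N$. So the conjugate curve has, in its slice and with respect to the normal of $\phi$, the well-known geodesic curvature
\begin{equation}\label{eq:kg}
k_g=\langle A\partial_s,\partial_s\rangle=H-\langle\widetilde A\partial_s,J\partial_s\rangle=2H-\alpha'.
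\end{equation}

\section{Conjugate construction of the genus one surfaces with two ends}\label{sec:construction}

\subsection{The minimal graph}

Fix $0<a\leq\frac14$. The parameters of the construction are $t\in[0,1]$ and $b\in[0,\frac14]$. Put $\ell=ta$, $p_0=(0,a)$ and $p_1=(\ell,0)$. Let $\Delta\subset\M$ be the open convex region whose open sides are the geodesic segment $l_1$ from $p_0$ to $p_1$ and the rays
\[
l_2=\{x>0,\ y=a\},\qquad l_3=\{x>\ell,\ y=0\}.
\]
Let $\varphi$ be its angle at $p_0$.

If $m=0$, then $l_1$ is a straight segment and $\cot\varphi=t$. If $m>0$, then $(y,e^{mx}/m)$ are half-plane coordinates, so $e^{2mx}+m^2y^2$ is an affine function of $y$ along $l_1$. Hence $x$ is a concave function of $y$ there, and $\cot\varphi=\frac{e^{2m\ell}-1}{2ma}+\frac{ma}{2}$. In both cases,
\begin{equation}\label{eq:triangle}
x\geq\ell-ty\geq0\ \text{ on }\overline\Delta,\qquad t\leq\cot\varphi\leq te^{2\ell}+\tfrac a2.
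\end{equation}

Let $\widetilde h_2$ be the horizontal lift of $l_2$ at height $0$. Let $\widetilde h_1$ be the horizontal lift of $l_1$ that starts at height $b$ over $p_0$, and call its height $\beta$. Along $l_1$ we have $d\beta=2H\rho\,dy$ and $0\leq2H\rho\leq x\leq1$, because $l_1$ has length less than $1$. Define
\[
u^-=\bigl(\tfrac ba-1\bigr)(a-y),
\]
and note that $-1\leq u^-\leq b$ on $\overline\Delta$. Using~\eqref{eq:triangle} and $0<\cot(y/a)\leq a/y$, we get
\begin{equation}\label{eq:order}
u^-\leq b-(a-y)\leq\beta\leq b\ \text{ on }l_1,\qquad u^+\geq1-\ell-a\geq b\ \text{ on }\Delta\cup l_1\cup l_2.
\end{equation}

By a \emph{solution} we mean a function $u$, smooth on $\Delta\cup l_1\cup l_2$, such that
\[
\div X_u=0,\qquad u=\beta\text{ on }l_1,\qquad u=0\text{ on }l_2,\qquad u\to+\infty\text{ at each point of }l_3.
\]
We normalize its conjugate function by $w(p_1)=0$.

\begin{lemma}\label{lem:w}
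The conjugate function of any solution satisfies, on $\overline\Delta$,
\begin{equation}\label{eq:w}
x-\ell\leq w\leq\sqrt{(x-\ell)^2+y^2}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $w=x-\ell$ on $l_3$, which is the flux property of~\cite{JS}. Let $\zeta\geq0$ be smooth, with compact support meeting $\partial\Delta$ only in $l_3$. The field $Y=X_u+e_2$ is bounded and divergence free, and $\langle\nabla u,Y\rangle$ is bounded below on the support of $\zeta$. For $M>0$, the divergence theorem gives
\[
\int_\Delta\bigl(1-\tfrac uM\bigr)^+\langle\nabla\zeta,Y\rangle=\frac1M\int_{\{u<M\}}\zeta\,\langle\nabla u,Y\rangle\geq-\frac CM.
\]
Letting $M\to\infty$, we find
\[
0\leq\int_\Delta\langle\nabla\zeta,Y\rangle=\lim_{\delta\to0}\int_{\{y=\delta\}}\zeta\,(w_x-1)\,dx.
\]
Since $w_x<1$, it follows that $w_x(\cdot,\delta)\to1$ in $L^1_{\rm loc}(\ell,\infty)$. Hence $w=x-\ell$ on $l_3$.

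Now $w$ is $1$-Lipschitz, and in $\{x\geq0\}$ the distance of $\M$ is at most the Euclidean one. Comparing $(x,y)$ with $p_1$ gives the upper bound. Comparing it with $(R,0)$ gives $w\geq R-\ell-\sqrt{(R-x)^2+y^2}$, and we let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:existence}
There is a unique solution $u$, and $u^-\leq u\leq u^+$. It depends continuously on $(t,b)$, with respect to locally smooth convergence up to the sides $l_1$ and $l_2$.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\Delta_n$ be the geodesic quadrilateral with vertices $p_0$, $p_1$, $(n,0)$, $(n,a)$. Let $u_n$ be given by (F1), with values $\beta$, $0$, $n$ on the sides contained in $l_1$, $l_2$, $l_3$, and $u^-$ on the fourth side. By Lemma~\ref{lem:barriers}, \eqref{eq:order} and the comparison principle, $u^-\leq u_n\leq u^+$. Comparing again, $u_n\leq u_{n+1}$ on $\Delta_n$. By (F2), the $u_n$ extend as minimal graphs across $l_1$ and $l_2$, with locally uniform bounds. By (F3), they converge smoothly up to these sides. The limit tends to $+\infty$ at $l_3$ because it lies above every $u_n$.

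\emph{Uniqueness.} By~\eqref{eq:triangle} and~\eqref{eq:w}, any solution has $0\leq w-(x-\ell)\leq3y$. Therefore
\begin{equation}\label{eq:defect}
\int_{\Delta\cap\{y=\delta\}}(1-w_x)\,dx\leq3\delta,\qquad 0<\delta<a.
\end{equation}
As $|X_u+e_2|^2=|\nabla w-e_1|^2\leq2(1-w_x)$, we get $\iint_\Delta|X_u+e_2|^2\,dx\,dy<\infty$.

Given two solutions $u$ and $v$, the function $f=\arctan(u-v)$ is bounded and vanishes on $l_1\cup l_2$. Integrate $\div(f(X_u-X_v))=\langle\nabla f,X_u-X_v\rangle\geq0$ over $\Delta\cap\{y>\delta,\ x<R\}$ minus the disk of radius $\delta$ about $p_0$. The boundary term on the circular arc is $O(\delta)$, and so is the one on $\{y=\delta\}$, by~\eqref{eq:defect}. Hence, for $R>1$,
\[
\int_{\Delta\cap\{x<R\}}\langle\nabla f,X_u-X_v\rangle\leq\frac\pi2\int_0^a|X_u-X_v|(R,y)\,dy.
\]
The right-hand side tends to zero along some sequence $R\to\infty$, by square integrability. Thus $u=v$ by~\eqref{eq:monotone}.

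\emph{Continuity.} Let $(t_j,b_j)\to(t,b)$. By the barriers, reflection and (F3), any subsequence of the corresponding solutions subconverges smoothly up to $l_1$ and $l_2$. Take a small triangle in $\Delta$ with one side in $l_3$. For large $j$, the solutions lie above the minimal graph over this triangle with value $M$ on that side and $-1$ on the other two, for every $M$. So the limit tends to $+\infty$ at $l_3$, and it is $u$ by uniqueness.
\end{proof}

For $b>0$, let $\widetilde v_0=\{p_0\}\times[0,b]$ and $\widetilde v_1=\{p_1\}\times[\beta(p_1),\infty)$. Put $\widetilde\Gamma=\widetilde h_2\cup\widetilde v_0\cup\widetilde h_1\cup\widetilde v_1$, and let $\Sigma$ be the union of $\widetilde\Gamma$ and the graph of $u$.

\begin{lemma}\label{lem:regularity}
If $b>0$, then $\Sigma$ is a properly embedded surface with boundary $\widetilde\Gamma$ and bounded second fundamental form. It extends smoothly across its edges and corners as in \emph{(F2)}.
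\end{lemma}

\begin{proof}
Let $\Sigma_n$ be the compact disk defined by $u_n$. The set $\partial\Sigma_n\setminus\widetilde\Gamma$ leaves every compact set as $n\to\infty$. We claim that the second fundamental forms of the $\Sigma_n$ are uniformly bounded at distance at least $1$ from this set.

Otherwise, the usual choice of blow-up points (as in~\cite{RST}) gives $P_n\in\Sigma_n$ and $r_n\to0$ with the following properties: $\lambda_n=|\widetilde A(P_n)|$ satisfies $\lambda_nr_n\to\infty$, and the intrinsic ball $B(P_n,r_n)$ misses $\partial\Sigma_n\setminus\widetilde\Gamma$ and has $|\widetilde A|\leq2\lambda_n$. Non-adjacent edges of $\widetilde\Gamma$ are a positive distance apart, so this ball meets at most two edges, which are then adjacent. We may assume they do not depend on $n$. Extend the ball across them and rescale by $\lambda_n$. A subsequence converges to a complete non-flat minimal surface $\Sigma_\infty$ in $\R^3$, and $E_1,E_2,\xi$ converge to a constant frame.

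The Gauss map of $\Sigma_\infty$ is open, so $\nu$ changes sign near each of its zeros. Every horizontal normal of $\Sigma_\infty$ is therefore a limit of horizontal normals of the extended balls. These occur only along one vertical geodesic, over $p_0$ or $p_1$. There the conormal points into the wedge of $\Delta$ at that vertex, or into its mirror image across a side. As the wedge has angle less than $\pi$, these normals lie in a fixed arc of length less than $2\pi$. So the Gauss map of $\Sigma_\infty$ omits an arc of the equator. This contradicts Fujimoto's theorem~\cite{Fu} that the Gauss map of a complete non-flat minimal surface in $\R^3$ omits at most four points. The claim is proved.

Suppose now that, along a subsequence, points $Q_n\in\Sigma_n$ converge to a point $Q$ over $\partial\Delta$. Then $Q$ does not lie over $l_3$, and the intrinsic distance from $Q_n$ to $\widetilde\Gamma$ tends to zero. Over $l_1\cup l_2$ this follows from the smooth convergence of $u_n$. If it failed over a vertex, the claim would give a smooth limit disk centered at $Q$ and contained in $\pi^{-1}(\overline\Delta)$. This is impossible, since a wedge of angle less than $\pi$ contains no plane.

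Hence $\Sigma$ is closed, and near each point of $\widetilde\Gamma$ it consists only of the limit of the intrinsic half-disks or quarter-disks of $\Sigma_n$ centered at that point. By the claim, their extensions by half-turns subconverge smoothly, and the lemma follows.
\end{proof}

Thus $\Sigma$ is complete and homeomorphic to a closed half-plane, and $\nu$ vanishes exactly on $\widetilde v_0\cup\widetilde v_1$. The boundary orientation runs through $\widetilde h_2,\widetilde v_0,\widetilde h_1,\widetilde v_1$ in this order, going up both vertical edges. So $T=J\partial_s$ is the inner conormal along both of them. The angle $\alpha$ in~\eqref{eq:kg} stays in $[-\varphi,0]$ on $\widetilde v_0$, going from $0$ to $-\varphi$, and it stays in $[0,\pi)$ on $\widetilde v_1$.

\subsection{The conjugate surface and its two periods}

Let $\phi=(F,w)$ be the conjugate immersion, and let $h_i$ and $v_i$ be the conjugate curves of $\widetilde h_i$ and $\widetilde v_i$. For $b=0$, we only conjugate the graph over $\Delta\cup l_1\cup l_2$.

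Regard $\h^2$ as the hyperboloid in the Lorentz space $\mathbb L^3$. The curve $h_i$ lies in a vertical plane $\Pi_i$. Its inner conormal is normal to $\Pi_i$, so it is a constant unit spacelike vector $n_i\in\mathbb L^3$. Define
\[
\PP_1(t,b)=w(p_0),\qquad \PP_2(t,b)=-\langle n_1,n_2\rangle.
\]
Then $\PP_1=0$ says that $v_0$ lies in the slice $\h^2\times\{0\}$ containing $v_1$. Likewise, $\PP_2=0$ says that $\Pi_1$ and $\Pi_2$ meet at a right angle.

Both functions are continuous on $[0,1]\times[0,\frac14]$ by Lemma~\ref{lem:existence}. For $\PP_1$, note that $w$ is $1$-Lipschitz and that $\nabla w$ varies continuously in the interior. For $\PP_2$, note that it is found by integrating the Gauss--Weingarten equations of $\phi$ along a compact path from $l_1$ to $l_2$, and that their coefficients depend only on the $2$-jet of $u$.

\begin{lemma}\label{lem:periods}
The periods satisfy:
\begin{enumerate}
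\item $\PP_1>-ta$;
\item $\PP_1\leq-ta+2a^2/(b-a)^2$ if $b>a$;
\item $|\PP_2-\cos(\varphi+2Hb)|\leq b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating along $l_2$ and using~\eqref{eq:w},
\[
\PP_1=w(1+\ell,a)-\int_0^{1+\ell}w_x(x,a)\,dx,\qquad 1\leq w(1+\ell,a)\leq1+\tfrac{a^2}2.
\]
Since $w_x<1$ on $l_2$, this proves (1).

For (2), put $\lambda=\frac ba-1>0$. We have $u\geq u^-$ with equality on $l_2$, so $u_y\leq-\lambda$ on $l_2$. There $p=0$ and $q\leq-\lambda$, whence $w_x\geq\lambda/\sqrt{1+\lambda^2}\geq1-\frac1{2\lambda^2}$. As $a\leq1/\lambda$,
\[
\PP_1\leq-\ell+\frac{a^2}2+\frac{1+\ell}{2\lambda^2}\leq-\ell+\frac2{\lambda^2}.
\]

For (3), we may assume $b>0$ by continuity. Let $\gamma:[0,b]\to\h^2$ be the projection of $v_0$. The corners of $\Sigma$ are right angles, so $n_2=\gamma'(0)$ and $n_1=-\gamma'(b)$. By~\eqref{eq:kg}, the total geodesic curvature of $\gamma$ is $\varphi+2Hb$. Let $Z$ be the parallel field along $\gamma$ with $Z(b)=\gamma'(b)$. Then
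\[
\langle Z(0),n_2\rangle=\cos(\varphi+2Hb),\qquad \langle Z(b),n_2\rangle=\PP_2.
\]
In $\mathbb L^3$ we have $Z'=\langle Z,\gamma'\rangle\gamma$. Moreover $|\langle\gamma(s),n_2\rangle|\leq\sinh s$, because $\gamma(s)$ is within distance $s$ of $\gamma(0)$. So the two displayed numbers differ by at most $\cosh b-1\leq b^2$.
\end{proof}

\subsection{Solving both period problems}

\begin{proposition}\label{prop:periods}
If $0<a<2^{-11}H^6$, then $\PP_1$ and $\PP_2$ have a common zero with $b>0$.
\end{proposition}

\begin{proof}
Put $\varepsilon=H^2/4\leq\frac1{16}$, so that $a<\varepsilon^3/32$. Consider the trapezoid
\[
0\leq t\leq\varepsilon,\qquad \tfrac t2\leq b\leq\tfrac H2.
\]
On it, \eqref{eq:triangle} gives $\frac\pi2-2\varepsilon\leq\varphi\leq\frac\pi2-\arctan t$. We apply Lemma~\ref{lem:periods} on its four sides.
\begin{itemize}
\item If $t=0$, then $\PP_1>0$.
\item If $t=\varepsilon$, then $b-a\geq\frac\varepsilon4$, so $\PP_1\leq-\varepsilon a+32a^2/\varepsilon^2<0$.
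\item If $b=\frac t2$, then $\varphi+2Hb\leq\frac\pi2-\frac t4$, so $\PP_2\geq\sin\frac t4-\frac{t^2}4\geq0$.
\item If $b=\frac H2$, then $\varphi+2Hb\in[\frac\pi2+2\varepsilon,\frac\pi2+4\varepsilon]$, so $\PP_2\leq-\sin2\varepsilon+\varepsilon<0$.
\end{itemize}
By the Poincar\'e--Miranda theorem~\cite{Mi}, two continuous functions on a square have a common zero if the first has weakly opposite signs on one pair of opposite sides, and the second on the other pair. So $\PP_1=\PP_2=0$ at some point of the trapezoid. There $t>0$ by the first item, and hence $b>0$.
\end{proof}

Fix such a zero. The reflections in $\Pi_1$, $\Pi_2$ and $\h^2\times\{0\}$ commute and generate a group of order $8$. Glue the eight corresponding copies of $\Sigma$ along their edges. By Lemma~\ref{lem:regularity} and (F4), we obtain a connected, complete, immersed $H$-surface $S_a$ without boundary and with bounded second fundamental form. It is oriented by its mean curvature vector.

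Adding a point at infinity turns $\Sigma$ into a quadrilateral, and four copies meet at each vertex, including the added one. The resulting closed surface has $8$ faces, $16$ edges and $8$ vertices, so it is a torus. Two of the vertices are at infinity. Hence \emph{$S_a$ has genus one and two ends}.

\subsection{Properness and asymptotic behavior}

The angle function of $S_a$ solves the Jacobi equation $\div\nabla\nu+(|A|^2+\mathrm{Ric}(N))\nu=0$. Since $A$ is bounded, interior elliptic estimates hold uniformly on $S_a$. By symmetry, they give
\begin{equation}\label{eq:nu}
\nu(P)+|\nabla\nu(P)|\leq C\int_{B(P,1)}\nu\qquad\text{for all }P\in\Sigma,
\end{equation}
where $B(P,1)$ is the intrinsic ball of $\Sigma$. The integral of $\nu$ over a subset of $\Sigma$ is the area of its projection to $\M$. We will also use that $w\geq x-\ell\geq-1$, by~\eqref{eq:w}.

\begin{lemma}\label{lem:proper}
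The immersion $\phi:\Sigma\to\h^2\times\R$ is proper.
\end{lemma}

\begin{proof}
We first show that $v_1$ is a proper curve. Parameterize $\widetilde v_1$ by $s=z-1$. Where $u>1$, the inequality $u\leq u^+$ implies $(u-1)\,y\leq a(x-\ell)$. Both sides vanish on $\widetilde v_1$. Differentiating along the inner conormal gives $s\,e^{m\ell}\sin\alpha\leq a\cos\alpha$, so
\[
0\leq\alpha(s)\leq\frac1{4s}\qquad\text{for }s\geq1.
\]

Take a half-plane model $\{(x_1,x_2):x_2>0\}$ of $\h^2$ in which $N$ is the left normal of $v_1$, and write $v_1'=x_2(\cos\psi,\sin\psi)$. Then $k_g=\psi'+\cos\psi$. By~\eqref{eq:kg}, the function $\chi=\psi+\alpha$ satisfies
\[
\chi'=2H-\cos(\chi-\alpha).
\]
After a rotation about $v_1(1)$, we may assume that $\chi(1)=-1$. We claim that $-\frac\pi2<\chi<-\frac1{2s}$ for all $s\geq1$. (This is the Riccati argument behind Hille's non-oscillation criterion~\cite{Hi}.) Indeed, where $\chi=-\frac\pi2$ we have $\chi'=2H+\sin\alpha>0$, and where $\chi=-\frac1{2s}$ we have
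\[
\chi'\leq\tfrac12(\chi-\alpha)^2\leq\frac9{32s^2}<\Bigl(-\frac1{2s}\Bigr)'.
\]
So neither bound can be reached for a first time. It follows that $-\frac\pi2-\frac14<\psi<-\frac1{2s}$, and therefore $(\log x_2)'=\sin\psi\leq-\sin\frac1{2s}$. Thus $x_2\to0$, and $v_1$ is proper.

Now let $P_j$ diverge in $\Sigma$ with $w(P_j)\leq R$. We must show that $F(P_j)$ diverges. Put $L=2(R+2)$. The balls $B(P_j,L)$ diverge and lie in $\{w\leq R+L\}$. On any sublevel set of $w$ the coordinate $x$ is bounded, so $\nu$ is integrable there. By~\eqref{eq:nu}, we have $|T|\geq\frac12$ on $B(P_j,L)$ for large $j$. The bound on $x$ also shows that this ball can then meet $\partial\Sigma$ only in $\widetilde v_1$.

The unit speed curve of steepest descent of $w$ from $P_j$ must hit $\widetilde v_1$ within length $L$, since otherwise $w$ would drop to $-2$. So $P_j$ stays at bounded distance from a divergent sequence of $\widetilde v_1$. As $v_1$ is proper, $F(P_j)$ diverges.
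\end{proof}

\begin{lemma}\label{lem:ends}
If $H<\frac12$, the ends of $S_a$ have the form described in Theorem~\ref{th:main}.
\end{lemma}

\begin{proof}
Now $\int_\Sigma\nu=\mathrm{Area}(\Delta)\leq a/m$ is finite. By~\eqref{eq:nu}, $\nu$ and $\nabla\nu$ tend to zero at infinity. Outside a compact set, the field $V=T/|T|^2$ satisfies $|V|\leq2$ and $Vw=1$. It is tangent to $\widetilde h_2$ and points into $\Sigma$ along $\widetilde v_1$.

An orbit of $V$ spends time at most $R+1$ in $\{w\leq R\}$, and does not return after leaving. So, if $P$ is far enough out, its forward orbit $P_\sigma$ avoids any given compact set and exists for all $\sigma\geq0$. Each point of $\Sigma$ belongs to $B(P_\sigma,1)$ for a set of times of measure at most $2$. By~\eqref{eq:nu} and Fubini's theorem,
\begin{equation}\label{eq:I}
I(P):=\int_0^\infty(\nu+|\nabla\nu|)(P_\sigma)\,d\sigma\leq2C\int_{\bigcup_\sigma B(P_\sigma,1)}\nu\longrightarrow0\qquad\text{as }P\to\infty.
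\end{equation}

\emph{The cylinder.} Let $e=JT/|T|$ be the unit tangent to the level curves of $w$, and let $N$ be the normal of $\phi$. By~\eqref{eq:structure},
\begin{equation}\label{eq:flow}
|dF(V)|=\frac{\nu}{|T|},\qquad |\overline\nabla_VN|=\frac{|\nabla\nu|}{|T|^2},\qquad \langle\nabla_eV,e\rangle=\frac{\nu\langle Ae,e\rangle}{|T|^2}.
\end{equation}
By the first two identities, $F(P_\sigma)$ converges to a point $F_\infty(P)\in\h^2$, and $N(P_\sigma)$ converges to a horizontal unit vector $N_\infty(P)$. The total variation of both along the orbit is $O(I(P))$. Let $c(P)$ be the complete curve of constant curvature through $F_\infty(P)$ with curvature vector $2HN_\infty(P)$. It does not change along an orbit.

The flow carries a short level arc through $P$ to level arcs of bounded length, by~\eqref{eq:I} and the third identity in~\eqref{eq:flow}. The curvature of their images under $F$ is
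\[
\frac{\langle Ae,e\rangle}{|T|}=\frac{2H+\langle\nabla\nu,V\rangle}{|T|},
\]
which tends uniformly to $2H$ as $\sigma\to\infty$. So these images approach $c(P)$ in the $C^1$ sense, and $c(Q)=c(P)$ for every $Q$ in the initial arc. Hence $c(P)$ is locally constant, and it equals a fixed curve $c$ on a connected neighborhood of infinity in $\Sigma$. Taking $P\in\widetilde h_2$ shows that $c\times\R$ is orthogonal to $\Pi_2$.

\emph{The side.} Let $r$ be the signed distance to $c\times\R$, positive on the convex side. It has bounded Hessian. By~\eqref{eq:I}, both $r\circ\phi$ and $N-\overline\nabla r$ tend to zero at infinity. Since $d\phi(T)=\xi-\nu N$, near infinity we have
\[
V(r\circ\phi)=-\frac{\nu\,\langle N,\overline\nabla r\rangle}{|T|^2}\leq0,
\]
with strict inequality off $\widetilde v_1$. So $r\circ\phi$ decreases strictly to zero along each orbit, and it is positive.

\emph{The graph property.} One end $\mathcal E$ of $S_a$ consists of four copies of a closed neighborhood of infinity in $\Sigma$, related by the reflections in $\Pi_2$ and $\h^2\times\{0\}$. These reflections preserve $r$, so $r>0$, $r\to0$ and $N-\overline\nabla r\to0$ on $\mathcal E$. Together with Lemma~\ref{lem:proper}, this shows that the nearest point projection $\mathcal E\to c\times\R$ is proper, and a local diffeomorphism near infinity. It is therefore a finite covering over the complement of a large disk.

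The part of $\Sigma\setminus\widetilde v_1$ where $x\leq\ell$ is bounded, because $u^-\leq u\leq u^+$. So $w\geq x-\ell>0$ on $\Sigma\setminus\widetilde v_1$ outside a compact set. Thus, near infinity, the preimage of the two rays of $c\times\{0\}$ consists of exactly two rays, namely $v_1$ and its mirror image. The covering has one sheet, so $\mathcal E$ is a normal graph with the stated properties. The other end is the reflection of $\mathcal E$ in $\Pi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:periods} and Lemmas~\ref{lem:proper} and~\ref{lem:ends}, it only remains to see that the congruence class of $S_a$ determines $a$. The set $\{\nu=0\}\subset S_a$ has exactly one compact component, made of four copies of $v_0$. Its length is $4b$ and its total curvature in the slice is $4(\varphi+2Hb)$. Its intrinsic distance to the other components is the length of $l_1$, because a path in $\Sigma$ from $\widetilde v_0$ to $\widetilde v_1$ projects to a path from $p_0$ to $p_1$, and $\widetilde h_1$ attains this bound. Finally, $\varphi$ and the length of $l_1$ determine $a$.
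\end{proof}

\end{document}
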